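\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pois}{Pois}

\title{Branching Walks Estimate the Spectral Radius and Spectral Moments with Optimal Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an unknown graph with $n$ vertices, $m$ edges, matching number $\nu$ and adjacency matrix $A$, accessed through random edges and local queries.
[Fan and Shin, 2026] showed that $\nu$ determines the worst case cost of estimating the degree moments of $G$.
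We study the spectral radius $\lambda$ and the spectral moments $T_s=\tr A^{2s}$, which the degrees do not determine.
For $\lambda$, the best previous bound follows from submatrix sampling [Swartworth and Woodruff, SODA 2025] and is $\widetilde O(m^2/(\eps\lambda)^4)$ at relative error $\eps$.
Given an estimate of $m$, we obtain the following.
\begin{itemize}
\item The query complexity of estimating $\lambda$ is $\Theta(\min\{m,\ m/(\eps^2\lambda^2)\})$. This is a quadratic improvement, and it is tight up to a constant factor in all three parameters.
\item For every integer $s\ge2$, $T_s$ can be estimated with $s^{O(1)}\eps^{-2}\log(2/\eps)\cdot m/T_s^{1/s}$ queries.
\end{itemize}
For fixed $\eps$ and $s$, both algorithms are optimal on \emph{every} graph, up to a constant factor.
Without advice, the worst case complexities are $\Theta(\nu/\eps^2)$ for $\lambda$ and, for fixed $\eps$ and $s$, $\Theta(\nu^{1-1/s})$ for $T_s$, the same as for the $s$-th degree moment.
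Without random edges, $O(n/(\eps^2\lambda))$ queries suffice for $\lambda$.
The method also finds the largest eigenvalue of any symmetric matrix with entries in $[0,1]$ within $\delta n$ from an optimal $O(\delta^{-2})$ entries, where $\widetilde O(\delta^{-4})$ was known.

The algorithms simulate a branching process on directed edges in which the edge $(u,v)$ has a number of children proportional to $\sqrt{d_ud_v}$.
\end{abstract}

\section{Introduction}
A basic goal of sublinear algorithms is to learn global parameters of a graph from a few local observations.
Let $G=(V,E)$ be a finite simple graph with $n$ vertices, $m>0$ edges, degrees $d_v$ and adjacency matrix $A$.
The best understood parameters are functions of the degree sequence, namely $m$ and the degree moments $M_s:=\sum_v d_v^s$~\cite{GR,ERS,ABGPRY,BT,BCS}.
Fan and Shin~\cite{FS} determined their worst case complexity under random edge and degree queries in terms of the matching number $\nu$.
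At constant accuracy it is $\Theta(\sqrt\nu)$ for $m$ and $\Theta(\nu^{1-1/s})$ for $M_s$.
They asked for finer structural parameters that describe the cost on individual graphs.

The degree moment $M_s$ counts closed walks of length $2s$ that return to their first vertex after every second step.
Counting \emph{all} closed walks gives the spectral moment $T_s:=\tr A^{2s}$, which is also the size of a cyclic self-join.
Its root $\tau_s:=T_s^{1/(2s)}$ is the Schatten $2s$-norm of $A$.
As $s$ grows, $\tau_s$ decreases to the spectral radius $\lambda=:\tau_\infty$, which sets the threshold for epidemics on $G$.

Much less is known about estimating these quantities.
Sampling a principal submatrix~\cite{BDDMR,SW,MWW} estimates $\lambda$ within relative error $\eps$ from $\widetilde O(m^2/(\eps\lambda)^4)$ queries, which is sublinear only when $\lambda\gg m^{1/4}$.
The edge cover estimator of Assadi, Kapralov and Khanna~\cite{AKK}, applied to closed walks, costs about $m^s/T_s$, which is not sublinear unless $T_s\gg m^{s-1}$.

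We show that one structural parameter, $m/\tau_s^2$, governs both problems on every graph.
It is the square root of the first bound above and the $s$-th root of the second.
It is also never much larger than the rate of Fan and Shin:
\begin{equation}\label{eq:nu}
m/\tau_s^2\le(2\nu)^{1-1/s}\qquad(2\le s\le\infty).
\end{equation}
Indeed, Jensen's inequality gives $(A^{2s})_{vv}\ge d_v^s$, so $T_s\ge M_s$.
As in~\cite{FS}, the $2\nu$ endpoints of a maximum matching cover all edges, so H\"older's inequality gives $m\le(2\nu)^{1-1/s}M_s^{1/s}$.
The case $s=\infty$ follows by taking limits.

\subsection{Problem Definition and Query Model}\label{sec:model}
\emph{Edge access} consists of the following unit cost oracles~\cite{AKK}, whose arguments must be vertices returned earlier:
\begin{itemize}
\item $\textsc{RandEdge}()$ returns an independent uniformly random edge.
\item $\textsc{Degree}(v)$ returns $d_v$, and $\textsc{Neighbor}(v,i)$ returns the $i$-th neighbor of $v$.
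\item $\textsc{Pair}(u,v)$ tells whether $u$ and $v$ are adjacent.
\end{itemize}
Under \emph{vertex access}, $V=[n]$ is known and only \textsc{Degree} and \textsc{Neighbor} are available.

A $(1\pm\eps)$-estimate of $\theta$ is a number in $[(1-\eps)\theta,(1+\eps)\theta]$.
An algorithm \emph{estimates $\theta$ with $q$ queries} on an input if, with probability at least $2/3$, it halts within $q$ queries and returns such a number.
By median amplification and Markov's inequality, our lower bounds also hold for expected query counts.
An algorithm is \emph{advice-free} if it is given no information about $G$.

Some query beyond random edges and degrees is needed for our bounds.
Let $G_0$ consist of two sets of $8D$ vertices, a $D$-regular graph on the first, and a $D$-regular bipartite graph between the two.
Let $G_1$ be the disjoint union of a $2D$-regular graph on $4D$ vertices and a bipartite graph with $4D$ vertices of degree $2D$ on one side and $8D$ vertices of degree $D$ on the other.
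Their spectral radii are $(1+\sqrt5)D/2$ and $2D$, and both have $m/\lambda^2=O(1)$.
Yet random edges and degrees look the same in both until a vertex repeats, which takes $\Omega(\sqrt D)$ samples.

\subparagraph*{Weighted access.}
We prove the upper bounds in a more general setting.
Let $A$ and $W$ be symmetric nonnegative matrices with $A_{uv}^2\le W_{uv}$ for all $u,v$.
Put $d_u:=\sum_vW_{uv}$ and $F:=\sum_ud_u$, and discard indices with $d_u=0$.
An \emph{arc} is an ordered pair $(u,v)$ with $W_{uv}>0$.
One query can draw an arc with probability $W_{uv}/F$, draw $v$ with probability $W_{uv}/d_u$ for a given $u$, or evaluate $d_u$, $A_{uv}$ and $W_{uv}$.
We always have $\lambda\le\tau_s\le\sqrt F$.
There are three cases of interest:
\begin{itemize}
\item For a graph, $W=A$ and $F=2m$. This is edge access.
\item For a matrix with entries in $[0,1]$, $W$ is the all-ones matrix and $F=n^2$. Only entry queries to $A$ are used.
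\item Under length-squared sampling of rows and of entries within a row~\cite{FKV,Tang}, $W_{uv}=A_{uv}^2$ and $F=\|A\|_F^2$.
\end{itemize}

\subsection{Our Results}
Table~\ref{tab:results} compares our bounds with earlier ones.

\begin{table}[t]
\caption{Query complexity. Graph parameters are estimated within relative error $\eps$. In the rows for $T_s$, both $\eps$ and $s$ are fixed.}
\label{tab:results}
\centering
\resizebox{\linewidth}{!}{%
\begin{tabular}{@{}lllll@{}}
\toprule
Target & Access and advice & Earlier & This work & Lower bound\\
\midrule
$\lambda$ & edge, estimate of $m$ & $\widetilde O(m^2/(\eps\lambda)^4)$ \cite{SW,MWW} & $O(\min\{m,m/(\eps\lambda)^2\})$ & matching\\
$\lambda$ & edge, no advice & --- & $O(\nu/\eps^2)$ & matching\\
$\lambda$ & vertex & --- & $O(n/(\eps^2\lambda))$ & matching if $\eps^2\lambda\ge1$\\
$T_s$ & edge, estimate of $m$ & $\widetilde O(m^s/T_s)$ \cite{AKK} & $O(m/T_s^{1/s})$ & matching on every graph\\
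$T_s$ & edge, no advice & --- & $O(\nu^{1-1/s})$ & matching\\
$\lambda\pm\delta n$ & entries in $[0,1]$ & $\widetilde O(\delta^{-4})$ \cite{SW} & $O(\delta^{-2})$ & matching \cite{BDDMR}\\
\bottomrule
\end{tabular}}
\end{table}

\subparagraph*{Estimating the spectral radius.}
Our first algorithm needs no pair queries and no assumption on degrees, spectral gap or mixing time.

\begin{theorem}\label{thm:radius}
Let $0<\eps\le1$.
\begin{enumerate}
\item[(a)] Under edge access without \textsc{Pair}, given $\widetilde m\in[m,2m]$, one can estimate $\lambda$ with $O(\min\{m,\ m/(\eps^2\lambda^2)\})$ queries.
Without advice, $O(m/(\eps^2\lambda^2)+\sqrt\nu)=O(\nu/\eps^2)$ queries suffice.
\item[(b)] Under vertex access, one can estimate $\lambda$ with $O(n/(\eps^2\lambda))$ queries.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:radius-lb}
Let $0<\eps\le1/100$. Even if $V$ and $m$ are known and all four oracles may be used on arbitrary vertices, estimating $\lambda$ requires
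\begin{enumerate}
\item[(a)] $\Omega(\min\{m_0,\ m_0/(\eps^2\lambda_0^2)\})$ queries over graphs with $m=\Theta(m_0)$ and $\lambda=\Theta(\lambda_0)$, for all $1\le\lambda_0\le\sqrt{m_0}$;
\item[(b)] $\Omega(\min\{n_0,\ n_0/(\eps^2\lambda_0)\})$ queries over graphs with $n=\Theta(n_0)$ and $\lambda=\Theta(\lambda_0)$, for all $1\le\lambda_0\le n_0$;
\item[(c)] $\Omega(\nu_0/\eps^2)$ queries over graphs with $\nu\le\nu_0$, for all $\nu_0\ge2$.
\end{enumerate}
\end{theorem}

\subparagraph*{Estimating spectral moments.}
Our second algorithm counts all closed walks at the worst case rate that Fan and Shin obtained for $M_s$.

\begin{theorem}\label{thm:moment}
Let $s\ge2$ be an integer and $0<\eps\le1$.
Under edge access, given $\widetilde m\in[m,(1+\eps/4)m]$, one can estimate $T_s$ with
\[
O\!\left(\frac{s^9\log(2/\eps)}{\eps^2}\cdot\frac{m}{\tau_s^2}\right)
\]
queries. Without advice, $O(s^9\eps^{-2}\log(2/\eps)\,\nu^{1-1/s})$ queries suffice.
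\end{theorem}

The factor $m/\tau_s^2$ is necessary on each individual graph.

\begin{theorem}\label{thm:instance}
Let $s\in\{2,3,\dots,\infty\}$ and $0<\eps\le1/2$. Put $\theta:=T_s$ for finite $s$ and $\theta:=\lambda$ for $s=\infty$.
Suppose an edge access algorithm returns a $(1\pm\eps)$-estimate of $\theta$ with probability at least $2/3$ on every graph and for every advice $\widetilde m\in[m,(1+\eps/4)m]$.
Then on every graph with $m/\tau_s^2\ge68/\eps$, for some valid advice, it needs at least $m/(34\tau_s^2)$ queries.
Moreover, advice-free algorithms need $\Omega(\nu_0^{1-1/s})$ queries over graphs with $\nu\le\nu_0$, for all $\nu_0\ge2$.
\end{theorem}

Thus, for fixed $\eps$ and $s$ and given an estimate of $m$, the complexity on every graph is $\Theta(m/\tau_s^2)$.
Our algorithms attain it without knowing $\tau_s$.

\subparagraph*{Nonnegative matrices.}
Both algorithms work under weighted access.

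\begin{theorem}\label{thm:matrix}
Under weighted access with $F$ known, for every $0<\delta\le1$, $O(\delta^{-2})$ queries suffice to find $\lambda$ within additive error $\delta\sqrt F$ with probability at least $2/3$.
If $A\ne0$, then $\tr A^{2s}$ can be estimated with $O(s^9\eps^{-2}\log(2/\eps)\,F/\tau_s^2)$ queries.
\end{theorem}

For entries in $[0,1]$ the additive error is $\delta n$, and hiding an all-ones block shows that $\Omega(\delta^{-2})$ queries are needed~\cite{BDDMR}.
Under length-squared sampling the error is $\delta\|A\|_F$, and $F/\tau_s^2\le n^{1-1/s}$.

\subsection{Technical Overview}
\subparagraph*{Testing criticality.}
To compare $\lambda$ with a guess $L$, we simulate a branching process that is critical exactly at $L=\lambda$.
The usual process gives a particle at $u$ a $\Pois(d_u/L)$ number of children at random neighbors.
This suffices under vertex access.
Started from a random edge it is too expensive: on a star with $L\approx\lambda$, the center has about $\lambda$ children, although our whole budget is constant.

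We instead place particles on arcs and give $(u,v)$ an expected $\sqrt{d_ud_v}/L$ children.
Each generation then has expected size at most $1$ whenever $L\ge\lambda$.
The main step is a lower bound on survival that is uniform over all graphs: the process lives forever with probability at least $L(\lambda-L)/(2m)$.
So at relative gap $\eps$ we need $m/(\eps\lambda^2)$ trials, and each subcritical trial has expected size at most $1/\eps$.

\subparagraph*{Rooting a closed walk.}
For $T_s$, we cut the process at walks with $2s$ vertices and close each walk with a pair query.
Closed walks are found in clusters, so the plain count can have large variance.
We show that every closed walk can be rotated or reflected into a form for which clustering is bounded.
The right form depends on the Perron vector, which the algorithm does not know.
We therefore use it only in the analysis.
The algorithm keeps at most one walk per cluster and measures, by simulation, how likely that walk was to be kept.

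\subparagraph*{Lower bounds.}
Adding a hidden star gives the bound for individual graphs.
For the factor $\eps^{-2}$, we take many copies of the paired centers gadget of~\cite{FS} and bias only one of them.

\subsection{Further Related Work}
\subparagraph*{Eigenvalue sampling.}
Bhattacharjee et al.~\cite{BDDMR} initiated sublinear approximation of the spectrum of bounded symmetric matrices.
Swartworth and Woodruff~\cite{SW} reduced the cost to $\widetilde O(\delta^{-4})$ entries.
Menand, Waingarten and Woodruff~\cite{MWW} made the corresponding bound for row-norm sampling independent of the dimension.
For bounded positive semidefinite matrices, $\widetilde O(\delta^{-3})$ entries suffice~\cite{SW,BMR}.
These algorithms approximate all eigenvalues and allow negative entries.
Ours are adaptive and rely on nonnegativity.
Spectral density estimation~\cite{CKSV,LLY} concerns the normalized adjacency matrix and Wasserstein error, and does not locate $\lambda$.

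\subparagraph*{Branching processes.}
Populations of Poisson walkers are a known tool for extreme eigenvalues in quantum Monte Carlo.
Bravyi~\cite{Bravyi} analyzed them rigorously when a guiding approximation of the top eigenvector is supplied.
We have no such guide.
The survival bound for the vertex process (Lemma~\ref{lem:vertex}) is a case of a bound for bounded kernels due to Bollob\'as, Janson and Riordan~\cite{BJR}; we include its short proof.
To our knowledge, the arc process, its survival bound (Lemma~\ref{lem:survival}) and the rooting argument (Lemma~\ref{lem:root}) are new.

\subparagraph*{Counting and weighted sampling.}
Assigning each copy of a pattern to one of its parts to control variance is standard in subgraph counting~\cite{ELRS,AKK}.
Our moment estimator uses inverse probability weights~\cite{HT}, as does that of~\cite{FS}, and estimates reciprocals by waiting times as in~\cite{KLM}.
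Instance dependent bounds for sums under weighted sampling appear in~\cite{BMP}.

\section{Algorithms for Spectral Radius Estimation}\label{sec:radius}

\subsection{The Arc Process}
We work under weighted access. For an arc $(u,v)$, define
\[
b(u,v):=\frac{A_{uv}\sqrt{d_u}}{W_{uv}},
\]
which equals $\sqrt{d_u}$ in a graph. Fix $L>0$.
The \emph{arc process} starts with one particle, placed on $(u,v)$ with probability $W_{uv}/F$.
A particle on $(u,v)$ independently has $\Pois(b(u,v)\sqrt{d_v}/L)$ children.
Each child is placed independently on $(v,w)$ with probability $W_{vw}/d_v$.
Generating a particle costs $O(1)$ queries, and in a graph no pair query is used.

A particle of generation $j-1$ determines a walk $\omega=(u_0,\dots,u_j)$ through its ancestors.
Write $a(\omega):=\prod_{i=1}^jA_{u_{i-1}u_i}$, and let $\mu(\omega)$ be the expected number of particles with walk $\omega$.
A particle on $(u,v)$ has on average $b(u,v)W_{vw}/(L\sqrt{d_v})$ children on $(v,w)$.
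Multiplying these means along $\omega$, the degrees telescope:
\begin{equation}\label{eq:mu}
\mu(\omega)=\frac{a(u_0,\dots,u_{j-1})\,W_{u_{j-1}u_j}}{FL^{j-1}}\sqrt{\frac{d_{u_0}}{d_{u_{j-1}}}}.
\end{equation}

\begin{lemma}\label{lem:mean}
Generation $t$ has expected size at most $(\lambda/L)^t$.
\end{lemma}
\begin{proof}
Let $\sqrt d$ be the vector with entries $\sqrt{d_u}$.
Summing~\eqref{eq:mu} over walks with $j=t+1$ gives $\langle\sqrt d,A^t\sqrt d\rangle/(FL^t)$, and $\|\sqrt d\|^2=F$.
\end{proof}

\begin{lemma}\label{lem:survival}
The arc process has infinitely many particles with probability at least $L(\lambda-L)/F$.
\end{lemma}
\begin{proof}
Mark each particle independently with probability $\rho\in(0,1)$, and let $P_\rho$ be the probability that some particle is marked.
As $\rho\to0$, $P_\rho$ tends to the probability of an infinite tree.
So it suffices to bound $P_\rho$.

Let $p_{uv}>0$ be the probability that the tree started on $(u,v)$ contains a mark. Define
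\[
y_v:=\frac1{L\sqrt{d_v}}\sum_wW_{vw}p_{vw}>0,\qquad
z_{uv}:=b(u,v)\,y_v,\qquad
S:=\sum_v\sqrt{d_v}\,y_v=\frac{FP_\rho}{L}.
\]
The number of children of a particle on $(u,v)$ whose trees contain a mark is $\Pois(z_{uv})$.
Hence $p_{uv}\ge1-e^{-z_{uv}}\ge z_{uv}/(1+z_{uv})$.
Substituting this into the definition of $y_u$ gives
\[
\sum_vA_{uv}\,\frac{y_v}{1+z_{uv}}\le Ly_u.
\]
For the reversed arcs, $A_{uv}^2\le W_{uv}$ gives
\[
\sum_vA_{uv}\,z_{vu}\,y_v=y_u\sum_v\frac{A_{uv}^2}{W_{uv}}\sqrt{d_v}\,y_v\le Sy_u.
\]
Put $c_{uv}:=1/(1+z_{uv})+z_{vu}$. Adding the two inequalities yields
\begin{equation}\label{eq:row}
\sum_vA_{uv}c_{uv}y_v\le(L+S)y_u\qquad\text{for every }u.
\end{equation}
What one orientation of an edge loses, the other regains:
\[
c_{uv}c_{vu}=\frac{(1+z_{vu}+z_{uv}z_{vu})(1+z_{uv}+z_{uv}z_{vu})}{(1+z_{uv})(1+z_{vu})}\ge1.
\]
By the inequality of arithmetic and geometric means, every real vector $x$ therefore satisfies
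\[
2|x_ux_v|\le c_{uv}\frac{y_v}{y_u}x_u^2+c_{vu}\frac{y_u}{y_v}x_v^2
\]
on every arc.
Multiplying by $A_{uv}$, summing, and using~\eqref{eq:row} gives $|\langle x,Ax\rangle|\le(L+S)\|x\|^2$.
Thus $S\ge\lambda-L$, and so $P_\rho\ge L(\lambda-L)/F$.
\end{proof}

\subsection{The Vertex Process}
Under vertex access, start with one particle at a uniform vertex.
Give each particle at $u$ a $\Pois(d_u/L)$ number of children at independent uniform neighbors.

\begin{lemma}\label{lem:vertex}
Generation $t$ of this process has expected size at most $(\lambda/L)^t$. The process is infinite with probability at least $(\lambda-L)/n$.
\end{lemma}
\begin{proof}
The expected size is $\langle\Ind,A^t\Ind\rangle/(nL^t)\le(\lambda/L)^t$.
Mark particles as before, and let $p_u>0$ be the probability that the tree started at $u$ contains a mark.
Then $p_u\ge z_u/(1+z_u)$ for $z_u:=(Ap)_u/L$. Hence
\[
(Ap)_u\le\bigl(L+(Ap)_u\bigr)p_u\le\Bigl(L+\sum_vp_v\Bigr)p_u.
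\]
Pairing this with a nonnegative top eigenvector gives $\sum_vp_v\ge\lambda-L$. Divide by $n$ and let $\rho\to0$.
\end{proof}

\subsection{Searching for the Critical Point}
For the arc process, given $\widetilde F\ge F$, put $L_0:=\sqrt{\widetilde F}$ and $C(L):=(L_0/L)^2$.
For the vertex process, put $L_0:=n$ and $C(L):=L_0/L$.
In both cases $\lambda\le L_0$, and
\begin{equation}\label{eq:surv}
\Prob[\text{the process is infinite}]\ge\frac{\lambda/L-1}{C(L)}.
\end{equation}
Let $\textsc{Grow}(L,Q,B)$ generate $Q$ independent trees, one particle at a time.
It returns true as soon as it has generated more than $B$ particles, and false if all trees end first.
Algorithm~\ref{alg:radius} uses it to find the order of magnitude of $\lambda$ and then to shrink an interval around $\lambda$.

\begin{algorithm}[t]
\caption{Estimating $\lambda$}\label{alg:radius}
\begin{algorithmic}[1]
\Require The arc or vertex process, with $L_0$ and $C(\cdot)$; accuracy $\eps$. Fix a large constant $K$.
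\For{$i=0,1,2,\dots$}
 \State $L\gets2^{-i}L_0$, $Q\gets\lceil8C(L)\rceil$.
 \If{$\textsc{Grow}(L,Q,2Q)$} $L_\star\gets L$ and \textbf{break}.\EndIf
\EndFor
\State $I\gets[L_\star/128,\ \min\{4L_\star,L_0\}]$; let $J$ be least with $(3/4)^J|I|\le\eps L_\star/128$.
\For{$i=J,J-1,\dots,1$}
 \State $L\gets$ the midpoint of $I$, $\Delta\gets|I|/4$, $Q\gets\lceil3C(L)L/\Delta\rceil$.
 \If{a majority of $Ki$ calls to $\textsc{Grow}(L,Q,20QL/\Delta)$ return true}
  \State Remove from $I$ the points below $L-\Delta$.
 \Else
  \State Remove from $I$ the points above $L+\Delta$.
 \EndIf
\EndFor
\State \Return the midpoint of $I$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
If $\lambda>0$, then with probability at least $9/10$, Algorithm~\ref{alg:radius} returns a $(1\pm\eps)$-estimate of $\lambda$ after $O(C(\lambda)/\eps^2)$ queries.
For the arc process, its second loop alone finds $\lambda$ within $\delta L_0$, with probability at least $9/10$, using $O(\delta^{-2})$ queries.
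\end{lemma}
The proof is in Appendix~\ref{app:search}.
To remove advice, we use the following result.

\begin{theorem}[{Fan and Shin~\cite[Theorem 2.1]{FS}}]\label{thm:fs}
There is an advice-free algorithm that uses only \textsc{RandEdge} and \textsc{Degree}, returns a $(1\pm\eps)$-estimate of $m$ with probability at least $63/64$, and makes $O(\eps^{-2}+\sqrt\nu/\eps)$ queries in expectation.
\end{theorem}

Run it with accuracy $\eps/10$ and divide the output by $1-\eps/10$.
By Markov's inequality, with probability at least $31/32$ this gives $\widetilde m\in[m,(1+\eps/4)m]$ within $O(\eps^{-2}+\sqrt\nu/\eps)$ queries.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Part (b) is Lemma~\ref{lem:search} for the vertex process.
For the arc process with $\widetilde F=2\widetilde m$, the lemma gives the bound $O(m/(\eps^2\lambda^2))$.

For the bound $O(m)$, draw $5\widetilde m$ random edges, explore their components completely, and return the largest spectral radius found.
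A component attaining $\lambda$ is missed with probability at most $e^{-5}$.
Interleaving the two algorithms and returning the first answer achieves the minimum of the two bounds.

Without advice, first obtain $\widetilde m$ at constant accuracy with $O(\sqrt\nu)$ queries, and apply~\eqref{eq:nu}.
The failure probabilities sum to less than $1/3$.
\end{proof}

\section{Lower Bounds for Spectral Radius Estimation}\label{sec:radius-lb}
\subparagraph*{Construction.}
We replace each center in the paired centers gadget of~\cite{FS} by $c$ twins.
A \emph{piece} has two sets $U,U'$ of $c$ centers, auxiliary vertices $x_j,y_j$ for $1\le j\le D$, and $D$ binary \emph{coins}.
The $j$-th neighbor of every center in $U$ is $x_j$.
The $j$-th neighbor of every center in $U'$ is $x_j$ if coin $j$ is $1$, and $y_j$ otherwise.
Auxiliary vertices list their neighbors in a fixed order.

Suppose $X$ of the coins are $1$.
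Two centers in the same set have $D$ common neighbors, and two centers in different sets have $X$.
The Gram matrix of the rows of the centers has top eigenvalue $c(D+X)$, so the piece has spectral radius $\sqrt{c(D+X)}$.

Let $\mathcal F(r,c,D)$ be the family of disjoint unions of $r$ pieces.
All its graphs have $n=2r(c+D)$ and $m=2rcD$.
Each query can be answered by reading at most one coin.
In particular, a random edge is the $j$-th edge of a uniform center, for a uniform $j$.

\begin{lemma}\label{lem:coins}
If $D^{-1/2}\le\eps\le1/100$, then estimating $\lambda$ on $\mathcal F(r,c,D)$ requires $\Omega(r/\eps^2)$ queries.
\end{lemma}
The reason is that any one piece might have slightly biased coins, and excluding this takes $\Omega(\eps^{-2})$ reads per piece.
Appendix~\ref{app:coins} gives the proof.

\begin{proof}[Proof of Theorem~\ref{thm:radius-lb}]
For $D\ge10^4$, apply Lemma~\ref{lem:coins} with accuracy $\max\{\eps,D^{-1/2}\}$. This gives $\Omega(\min\{rD,r/\eps^2\})$.

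For (a), take $c=1$, $D=\max\{10^4,\lceil\lambda_0^2\rceil\}$ and $r=\lceil m_0/D\rceil$.
For (b), take $c=D=\max\{10^4,\lceil\lambda_0\rceil\}$ and $r=\lceil n_0/D\rceil$.
In both cases $\lambda=\Theta(\sqrt{cD})=\Theta(\lambda_0)$.
For (c), take $c=1$, $D=\lceil\eps^{-2}\rceil$ and $r=\lfloor\nu_0/2\rfloor$. The $2r$ centers cover all edges, so $\nu\le\nu_0$.
\end{proof}

\section{Algorithm for Spectral Moment Estimation}\label{sec:moment}
We again work under weighted access, with $A\neq0$.
Write $k:=2s$, $T:=T_s$ and $\tau:=\tau_s$.
A \emph{closed walk} is a sequence $w=(u_0,\dots,u_{k-1})$ whose weight $\alpha(w):=a(w)A_{u_{k-1}u_0}$ is positive.
Thus $T=\sum_w\alpha(w)$.
The dihedral group of order $2k$ acts on closed walks by rotations and reflections, and it preserves $\alpha$.

\subsection{Finding Closed Walks}
A \emph{trial} runs the arc process through generation $k-2$, whose walks have $k$ vertices.
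For a closed walk $w$, put
\[
h(w):=\frac{A_{u_{k-1}u_0}\,b(u_{k-2},u_{k-1})}{\sqrt{d_{u_0}}},
\]
and call $w$ \emph{admissible} if $h(w)\le1$.
A particle whose walk $w$ is closed and admissible becomes a \emph{hit} independently with probability $h(w)$.

When $a(\omega)>0$, equation~\eqref{eq:mu} can be written as
\begin{equation}\label{eq:mu2}
\mu(\omega)=\frac{\sqrt{d_{u_0}}\;a(\omega)}{FL^{j-1}\,b(u_{j-1},u_j)}.
\end{equation}
Hence the expected number of hits with a given admissible walk $w$ is
\[
\mu(w)h(w)=\mu_0\,\alpha(w),\qquad\text{where }\mu_0:=\frac1{FL^{k-2}}.
\]
For $L\approx\tau$ we have $\mu_0T\approx\tau^2/F$, which is the rate we want.
The next lemma controls clustering.

\begin{lemma}\label{lem:root}
Let $L\ge\lambda$. There is a set $\cC$ of admissible closed walks with the following properties.
\begin{enumerate}
\item[(i)] Every closed walk has a rotation or reflection in $\cC$.
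\item[(ii)] Given any particle and its walk, the expected number of hits with walk in $\cC$ among that particle and its descendants is at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking a Perron vector on each connected component of $A$ gives a strictly positive vector $x$ with $Ax\le Lx$.
Let $\cC$ consist of the closed walks that satisfy
\[
b(u_0,u_{k-1})\,x_{u_{k-1}}\ \ge\ b(u_{j-1},u_j)\,x_{u_j}\qquad\text{for all }1\le j\le k-1.
\]
Given a closed walk, consider its $k$ steps in both orientations, and choose among these $2k$ arcs one that maximizes $b(u,v)x_v$.
Rotate and reflect so that this arc becomes $(u_0,u_{k-1})$. This proves (i).

Since $A_{uv}^2\le W_{uv}$, we have $A_{u_{k-1}u_0}\,b(u_0,u_{k-1})\le\sqrt{d_{u_0}}$.
So every $w\in\cC$ satisfies
\begin{equation}\label{eq:close}
A_{u_{k-1}u_0}\le\frac{\sqrt{d_{u_0}}}{b(u_{j-1},u_j)}\cdot\frac{x_{u_{k-1}}}{x_{u_j}}\qquad\text{for all }1\le j\le k-1.
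\end{equation}
The case $j=k-1$ says that $w$ is admissible.

For (ii), let the particle have walk $\omega=(u_0,\dots,u_j)$.
We may assume $a(\omega)>0$, since otherwise it leads to no hits.
Summing~\eqref{eq:close} over all continuations of $\omega$, then using $Ax\le Lx$ and~\eqref{eq:mu2}, gives
\[
\sum_{\substack{w\in\cC\\ w\text{ extends }\omega}}\alpha(w)
\le\frac{\sqrt{d_{u_0}}\,a(\omega)}{b(u_{j-1},u_j)}\cdot\frac{(A^{k-1-j}x)_{u_j}}{x_{u_j}}
\le\frac{\sqrt{d_{u_0}}\,a(\omega)\,L^{k-1-j}}{b(u_{j-1},u_j)}
=\frac{\mu(\omega)}{\mu_0}.
\]
The particle produces on average $\mu_0\alpha(w)/\mu(\omega)$ hits with each such walk $w$. These means sum to at most $1$.
\end{proof}

\subsection{The Moment Estimator}
The algorithm cannot recognize $\cC$, so it thins all hits and then corrects for the thinning.
Fix parameters $\eta\in(0,1]$ and an integer $R\ge1$.
The \emph{load} of a trial with $N$ hits and $Z$ particles is
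\[
\Psi:=N+\eta Z.
\]
The term $\eta Z$ will bound the cost of the correction.

In a trial \emph{planted at} a walk $\omega=(u_0,\dots,u_j)$, we insert a chain of $j$ particles whose walks are the prefixes of $\omega$, starting with the root on $(u_0,u_1)$.
Each inserted particle also has its usual independent offspring.
To \emph{plant a hit at} an admissible closed walk $w$, we plant $w$ and declare the last inserted particle a hit.
Write $\E_w$ for expectation over such a trial, and define
\[
\vartheta(w):=\E_w\!\left[\frac{\Ind[\Psi\le R]}{\Psi}\right],\qquad
\bar\vartheta(w):=\frac1{2k}\sum_\sigma\vartheta(\sigma w).
\]
Here $\sigma$ ranges over the dihedral group, and $\vartheta(w):=0$ for inadmissible $w$.

A \emph{test} of $w$ draws a uniform $\sigma$ and fails if $\sigma w$ is inadmissible.
Otherwise it draws $\xi$ uniformly from $(0,1)$ and generates a trial with a hit planted at $\sigma w$.
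It stops and fails as soon as the load exceeds $\min\{R,1/\xi\}$, and it succeeds if this never happens.
A planted hit makes $\Psi\ge1$, so the test succeeds with probability exactly $\bar\vartheta(w)$.

\begin{algorithm}[t]
\caption{Estimating $T=\tr A^k$}\label{alg:moment}
\begin{algorithmic}[1]
\Require Weighted access; $\widetilde F\in[F,(1+\eps/4)F]$; accuracy $\eps$. Fix a large constant $K$.
\For{$i=0,1,2,\dots$}
 \State $L\gets2^{-i/k}\sqrt{\widetilde F}$. Run $\lceil20k^2\widetilde F/L^2\rceil$ trials, and \textbf{break} if any has a hit.
\EndFor
\State $\eta\gets L^2/\widetilde F$, $R\gets\lceil Kk^6/\eps\rceil$, $Q\gets\lceil Kk^8/(\eps^2\eta)\rceil$.
\For{$i=1,\dots,Q$}
 \State $Y_i\gets0$. Run a trial.
 \State If $\Psi\le R$, select at most one hit, each with probability $1/\Psi$.
 \If{a hit with walk $w$ is selected}
  \State Test $w$ until a test succeeds or $R$ tests have been run.
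  \State $Y_i\gets$ the number of tests run.
 \EndIf
\EndFor
\State \Return $\widetilde FL^{k-2}\cdot Q^{-1}\sum_iY_i$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:moment} selects a walk $w$ with probability $\mu_0\alpha(w)\vartheta(w)$.
It then outputs a truncated waiting time whose mean is close to $1/\bar\vartheta(w)$.
Averaging over the dihedral group cancels these two factors.
Lemma~\ref{lem:root} keeps $1/\bar\vartheta$ small on average, which bounds both the bias and the variance.
Appendix~\ref{app:moment} proves the following.

\begin{lemma}\label{lem:moment}
With probability at least $9/10$, Algorithm~\ref{alg:moment} returns a $(1\pm\eps)$-estimate of $T$ after $O(k^9\eps^{-2}\log(2/\eps)\,F/\tau^2)$ queries.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:moment} and~\ref{thm:matrix}]
For graphs, apply Lemma~\ref{lem:moment} with $\widetilde F=2\widetilde m$.
Without advice, obtain $\widetilde m$ from Theorem~\ref{thm:fs}, then use~\eqref{eq:nu} and $\sqrt\nu\le\nu^{1-1/s}$.
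Theorem~\ref{thm:matrix} follows from Lemmas~\ref{lem:search} and~\ref{lem:moment} with $\widetilde F=F$.
\end{proof}

\section{Lower Bounds for Individual Graphs}
\begin{proof}[Proof of Theorem~\ref{thm:instance}]
Let $G'$ be the disjoint union of $G$ and a star with $D:=\lceil16\tau_s^2\rceil\le17\tau_s^2$ edges.
The star has eigenvalue $\sqrt D\ge4\tau_s$, so $\theta(G')\ge4\theta(G)$.
Hence no number is a $(1\pm\eps)$-estimate for both graphs.
Since $D\le\eps m/4$, the advice $\widetilde m:=m+D$ is valid for both.

Suppose the algorithm estimates $\theta(G)$ with $q<m/(2D)$ queries under this advice.
It can reach the star only through \textsc{RandEdge}.
So every execution on $G$ with at most $q$ queries also occurs on $G'$, with its probability multiplied by at least $(m/(m+D))^q>1/2$.
The algorithm then errs on $G'$ with probability greater than $1/3$, a contradiction.
Thus $q\ge m/(2D)\ge m/(34\tau_s^2)$.

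For advice-free algorithms, the argument needs no condition on $D$.
Take $G$ to be a matching with $\nu_0-1$ edges.
Then $G'$ has matching number $\nu_0$, and $\tau_s^2=(2\nu_0-2)^{1/s}$ for $G$.
\end{proof}

\section{Conclusion}
We determined the query complexity of the spectral radius under edge access, up to a constant factor in $m$, $\lambda$ and $\eps$.
At fixed accuracy, and given an estimate of $m$, the ratio $m/\tau_s^2$ is the cost of the spectral radius and of each even spectral moment on every graph.
Its worst case over graphs of bounded matching number equals the rate for degree moments.

\subparagraph*{Future work.}
Three gaps remain.
Our advice-free algorithms spend $O(\sqrt\nu)$ additional queries on $m$, so we prove them optimal only in the worst case.
We have not determined the optimal dependence on $\eps$ and $s$ for $T_s$.
Under vertex access, our bounds for $\lambda$ match only when $\eps^2\lambda\ge1$.

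\appendix
\section{Analysis of Algorithm~\ref{alg:radius}}\label{app:search}
We prove Lemma~\ref{lem:search}. Note that $C(L)\ge1$ for all $L\le L_0$.

\subparagraph*{The first loop.}
If $L\ge2\lambda$, the expected number of particles other than the $Q$ roots is at most $Q\sum_{t\ge1}(\lambda/L)^t\le2Q\lambda/L$.
So \textsc{Grow} returns true with probability at most $2\lambda/L$.
These probabilities sum to at most $1/32$ over the guesses $L>128\lambda$.

The first guess with $L\le\lambda/2$ satisfies $L>\lambda/4$.
For this guess, \eqref{eq:surv} shows that some tree is infinite except with probability $e^{-Q/C(L)}\le e^{-8}$.

Thus $\lambda/4<L_\star\le128\lambda$ with probability more than $0.96$.
On this event, the initial interval $I$ contains $\lambda$.
The costs of the first loop then form a geometric series with sum $O(C(\lambda))$.

\subparagraph*{The second loop.}
Here $\Delta<L\le L_0$. Consider one call to \textsc{Grow}.
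\begin{itemize}
\item If $\lambda\ge L+\Delta$, each tree is infinite with probability at least $\Delta/(LC(L))$. The call returns false with probability at most $e^{-3}<1/20$.
\item If $\lambda\le L-\Delta$, each tree has expected size at most $1/(1-\lambda/L)\le L/\Delta$. The call returns true with probability at most $1/20$.
\end{itemize}
If $|\lambda-L|<\Delta$, both updates keep $\lambda$ in $I$.
For large $K$, a Chernoff bound shows that round $i$ removes $\lambda$ from $I$ with probability at most $2^{-i}/20$.
So with probability at least $0.95$, no round removes it.
Each round shrinks $I$ by the factor $3/4$, so the final interval has length at most $\eps L_\star/128\le\eps\lambda$.

One call costs $O(C(L)L^2/\Delta^2)$ queries.
Since $L=\Theta(\lambda)$ throughout, we have $C(L)L^2=O(C(\lambda)\lambda^2)$.
In round $i$ we have $\Delta=\Omega((4/3)^i\eps\lambda)$.
The total cost is therefore $O\bigl(\sum_ii\,(9/16)^iC(\lambda)/\eps^2\bigr)=O(C(\lambda)/\eps^2)$.

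\subparagraph*{Additive error.}
Start the second loop from $I=[0,L_0]$, with $J$ least such that $(3/4)^J\le\delta$.
For the arc process, $C(L)L^2=L_0^2$ for every $L$.
The same argument gives error at most $\delta L_0$ at cost $O(\delta^{-2})$. \qed

\section{Analysis of Paired Centers}\label{app:coins}
We prove Lemma~\ref{lem:coins}. Put $\beta:=24\eps<1/4$.
Let $P_0$ and $P_1$ be the laws of $D$ independent coins that equal $1$ with probability $1/2$ and $1/2+\beta$, respectively.
Let $P_i'$ be $P_i$ conditioned on $|X-\E X|\le5\sqrt D$.
By Chebyshev's inequality, $P_i'$ is within total variation distance $1/100$ of $P_i$.

\subparagraph*{Separation.}
Under $\mathsf H_0$, all pieces are drawn independently from $P_0'$.
Under $\mathsf H_\ell$, for $1\le\ell\le r$, piece $\ell$ is drawn from $P_1'$ instead.
Since $\sqrt D\le\eps D$, we always have $\lambda^2\le cD(3/2+5\eps)$ under $\mathsf H_0$, and $\lambda^2\ge cD(3/2+19\eps)$ under $\mathsf H_\ell$.
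The ratio of these bounds is at least $1+9\eps>((1+\eps)/(1-\eps))^2$.
So there is a threshold that exceeds every correct answer under $\mathsf H_0$ and lies below every correct answer under $\mathsf H_\ell$.

\subparagraph*{Indistinguishability.}
Suppose $q$ queries suffice on the whole family, and stop the algorithm after $q$ queries.
Under $\mathsf H_0$, some piece $\ell$ has at most $q/r$ of its coins read in expectation. Put $t:=\lfloor10q/r\rfloor$.

Let $\mathcal E$ be the event that the algorithm reads at most $t$ coins of piece $\ell$ and returns a value below the threshold.
Markov's inequality gives $\Prob_{\mathsf H_0}[\mathcal E]\ge2/3-1/10$, while correctness gives $\Prob_{\mathsf H_\ell}[\mathcal E]\le1/3$.
If we draw piece $\ell$ from $P_0$ and $P_1$ in place of $P_0'$ and $P_1'$, the two probabilities still differ by more than $1/5$.

Now $\mathcal E$ can be decided from at most $t$ independent coins of piece $\ell$, together with randomness that has the same law in both cases.
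Each coin contributes Kullback--Leibler divergence $-\frac12\ln(1-4\beta^2)\le3\beta^2$.
Pinsker's inequality gives $1/5\le\sqrt{3t\beta^2/2}$.
Hence $t=\Omega(\eps^{-2})$ and $q=\Omega(r/\eps^2)$. \qed

\section{Analysis of Algorithm~\ref{alg:moment}}\label{app:moment}
We prove Lemma~\ref{lem:moment}.

\subparagraph*{Planting.}
A Poisson variable $X$ satisfies $\E[Xf(X)]=\E[X]\,\E[f(X+1)]$.
Applying this at each step of a walk gives the standard size-biasing identity for branching processes~\cite{LPP}.
For every nonnegative function $f$ of a trial and every admissible $w$,
\begin{equation}\label{eq:palm}
\E\bigl[f\cdot\#\{\text{hits with walk }w\}\bigr]=\mu_0\,\alpha(w)\,\E_w[f].
\end{equation}
The same identity holds for particles with walk $\omega$, with the factor $\mu(\omega)$ and the trial planted at $\omega$.

\begin{lemma}\label{lem:second}
Let $L\ge\lambda$, and let $N_\cC$ count the hits whose walk lies in $\cC$. Then
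\[
\Prob[N\ge1]\ge\frac{\mu_0T}{2k^2}\qquad\text{and}\qquad
\sum_{w\in\cC}\alpha(w)\,\E_w[\Psi]\le kT+\frac{k^2\eta}{\mu_0}.
\]
\end{lemma}
\begin{proof}
A planted trial has fewer than $k$ inserted particles.
By Lemma~\ref{lem:root}(ii), each of them contributes at most $1$ to the expectation of $N_\cC$, either through its ordinary offspring or by being a hit itself.
So $N_\cC$ has expectation at most $k$ in every planted trial.
Summing the planting identities over walks in $\cC$, over admissible walks, and over all walks gives, respectively,
\[
\E[N_\cC^2]\le k\,\E[N_\cC],\qquad
\E[N_\cC N]\le k\,\E[N]\le k\mu_0T,\qquad
\E[N_\cC Z]\le k\,\E[Z]\le k^2.
\]
The last step uses Lemma~\ref{lem:mean}.

By Lemma~\ref{lem:root}(i), $\E[N_\cC]\ge\mu_0T/(2k)$.
The first claim now follows from $\Prob[N_\cC\ge1]\ge\E[N_\cC]^2/\E[N_\cC^2]$.
For the second, \eqref{eq:palm} gives
\[
\mu_0\sum_{w\in\cC}\alpha(w)\,\E_w[\Psi]=\E[N_\cC\Psi]\le k\mu_0T+k^2\eta.\qedhere
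\]
\end{proof}

\subparagraph*{Choosing $L$.}
Put $\varphi:=T/L^k$, so that $\mu_0T=\varphi L^2/F$.
The value of $\varphi$ starts in $(0,1]$ and doubles in each round of the first loop.

A round has at most $21k^2\widetilde F/L^2$ trials, so its expected number of hits is at most $42k^2\varphi$.
The probability of stopping while $\varphi<10^{-4}k^{-2}$ is therefore less than $1/100$.

In the round with $1/2<\varphi\le1$, we have $L\ge\tau\ge\lambda$.
By Lemma~\ref{lem:second}, each trial then has a hit with probability at least $L^2/(4k^2F)$.
So this round has no hit with probability at most $e^{-5}$.

Up to and including this round, each trial has expected size at most $k$, and the values $L^{-2}$ sum to $O(k/\tau^2)$.
These rounds cost $O(k^4F/\tau^2)$ queries in expectation.
By Markov's inequality, with probability at least $0.97$ the loop ends within $O(k^4F/\tau^2)$ queries and
\begin{equation}\label{eq:good}
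T\le L^k\le10^4k^2\,T.
\end{equation}
Fix such an $L$ from now on. Then $\eta/\mu_0\le L^k=O(k^2T)$ and $\mu_0T\le2\eta$.

\subparagraph*{Selection probabilities.}
For admissible $w$, we claim that
\[
\min\{1/\vartheta(w),R\}\le4\,\E_w[\Psi].
\]
This is clear if $\E_w[\Psi]\ge R/2$.
Otherwise $\Psi\le R$ holds with probability at least $1/2$, and Cauchy--Schwarz gives $1/4\le\vartheta(w)\,\E_w[\Psi]$.

Map each closed walk $w$ to a rotation or reflection $w^*\in\cC$.
This map is at most $2k$-to-one, it preserves $\alpha$, and $\bar\vartheta(w)\ge\vartheta(w^*)/(2k)$.
Lemma~\ref{lem:second} therefore gives
\begin{equation}\label{eq:gamma}
\Gamma:=\sum_w\alpha(w)\min\{1/\bar\vartheta(w),R\}
\le16k^2\sum_{w\in\cC}\alpha(w)\,\E_w[\Psi]=O(k^6T).
\end{equation}

\subparagraph*{Accuracy.}
Let $Y$ be one of the independent variables $Y_i$.
By~\eqref{eq:palm}, a hit with walk $w$ is selected with probability $\mu_0\alpha(w)\vartheta(w)$.
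Given $w$, the variable $Y$ is geometric with success probability $\bar\vartheta(w)$, truncated at $R$.
This conditional law and the weight $\alpha(w)$ are both invariant under the dihedral group.
So when we sum over $w$, we may replace $\vartheta$ by $\bar\vartheta$:
\[
\E[Y^j]=\mu_0\sum_w\alpha(w)\,\bar\vartheta(w)\,\E[Y^j\mid w]\qquad(j=1,2).
\]
A geometric variable $Y'$ with success probability $p$, truncated at $R$, satisfies
\[
p\,\E[Y']=1-(1-p)^R,\qquad
(1-p)^R\le\frac{\min\{1/p,R\}}{R},\qquad
p\,\E[Y'^2]\le2\min\{1/p,R\}.
\]
Together with~\eqref{eq:gamma}, these give
\[
\mu_0(T-\Gamma/R)\le\E[Y]\le\mu_0T,\qquad\E[Y^2]\le2\mu_0\Gamma.
\]
For large $K$, we have $\Gamma/R\le\eps T/4$.
Also $\mu_0T=\Omega(\eta/k^2)$ by~\eqref{eq:good}, so $\E[Y^2]/(\mu_0T)^2=O(k^8/\eta)$.

By Chebyshev's inequality, for large $K$ the average of the $Y_i$ lies between $(1-\eps/2)\mu_0T$ and $(1+\eps/4)\mu_0T$ with probability at least $0.99$.
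Since $FL^{k-2}\mu_0=1$, the output then lies between $(1-\eps/2)T$ and $(1+\eps/4)^2T\le(1+\eps)T$.

\subparagraph*{Query complexity.}
An unplanted trial costs $O(k)$ queries in expectation.
A test costs $O(k+\min\{R,1/\xi\}/\eta)$ queries, and $\E[\min\{R,1/\xi\}]=1+\ln R$.
The variable $\xi$ of a test is independent of whether that test is run.
The expected number of tests per iteration is $\E[Y]\le2\eta\le2$.
Hence one iteration costs $O(k+\log R)$ queries in expectation.

Since $L\ge\tau$, the number of iterations is $Q=O(k^8\eps^{-2}F/\tau^2)$.
By Markov's inequality, with probability at least $0.99$ the total cost is $O(k^9\eps^{-2}\log(2/\eps)\,F/\tau^2)$.
The failure probabilities in this appendix sum to less than $1/10$. \qed

\end{document}
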